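\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\id}{\mathbf 1}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\trel}{T_{\rm rel}}
\newcommand{\Et}{\mathbb E_\mu(\tau_0)}

\begin{document}

\title[Universal upper bounds for KCM]{A short proof of the universal upper bounds for kinetically constrained models in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

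\begin{abstract}
Martinelli, Morris and Toninelli bounded the relaxation time and the mean infection time of every supercritical and every critical kinetically constrained model on $\Z^2$. We give a short, self-contained proof of their bounds, with the same powers of the logarithm. The problem is reduced to a counting question: how many translates of one fixed set are needed to cover the extra infections that are present at any moment, on the way to infecting the origin? A halving recursion answers this question in all four universality classes. No block dynamics, and no estimate for the East or FA-1f chains, is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kinetically constrained models (KCM) are Glauber dynamics in which a spin can be resampled only if there are enough infected sites near it. Physicists proposed them as toy models of a liquid close to the glass transition; see~\cite{HT} for both the physics and the mathematics. In the general form given in~\cite{CMRT}, a KCM on $\Z^2$ is specified by a density $q$ and an \emph{update family} $\cU$, which is a finite collection of finite subsets of $\Z^2\setminus\{0\}$, called \emph{rules}. Whenever $x+X$ is infected for some rule $X$, the site $x$ is resampled at rate one, and becomes infected with probability $q$. A central problem is to find how the relaxation time $\trel$ and the mean infection time $\Et$ of the origin diverge as $q\to0$.

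If infected sites never heal, one obtains $\cU$-bootstrap percolation. Bollob\'as, Smith and Uzzell~\cite{BSU} divided these automata into supercritical, critical and subcritical ones. Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMS} then showed that the behaviour of a critical family is governed by an integer $\alpha$, its difficulty. For KCM, Martinelli, Morris and Toninelli~\cite{MMT} introduced a second parameter $\beta$, split each of the first two classes in two, and proved the following upper bounds on $\log\trel$ and $\log\Et$. (The terms are defined in Section~\ref{sec:classes}.)

\medskip
\noindent\textbf{Supercritical KCM.} \emph{The bound is $O(\log(1/q))$ for unrooted families, and $O(\log^2(1/q))$ for rooted families.}

\medskip
\noindent\textbf{Critical KCM.} \emph{The bound is $O(q^{-2\alpha}\log^4(1/q))$ for $\alpha$-rooted families, and $O(q^{-\beta}\log^3(1/q))$ for $\beta$-unrooted families.}
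\medskip

The supercritical bounds are sharp~\cite{MT,MaMT}, and so is the $\alpha$-rooted bound for the Duarte model~\cite{MaMT} and, more generally, for unbalanced families with infinitely many stable directions~\cite{HM}. When there are finitely many stable directions, Hartarsky, Martinelli and Toninelli~\cite{HMT} obtained the bound $O(q^{-\alpha}\log^3(1/q))$, and Hartarsky~\cite{H} later refined the upper bounds class by class. These improvements rest on further multi-scale constructions, and we do not recover them here.

Our purpose is to give a simple proof of the two theorems of~\cite{MMT}. The original argument passes through a sequence of block dynamics, and compares them with generalised East and FA-1f chains, whose relaxation times are imported from earlier work. Because these dynamics resample the infections that help a droplet to move, one has to condition on their presence. This leads to droplets of three different shapes, and to a separate treatment of the families whose helping sets do not lie on a line.

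We instead keep all of the initial infections, and use only paths that add infections to them and later remove those they have added. No conditioning is then needed, one shape of droplet suffices, and the cost of a path is read off from a single integer. Apart from Harris's inequality and the standard relation~\eqref{eq:tau} between the two time scales, everything that we use is proved below. Section~\ref{sec:roadmap} describes the argument and says which of its ingredients come from earlier work.

\subsection{Notation}
We identify a configuration with its set $A\subset\Z^2$ of infected sites. Under the product measure $\mu$ each site is infected with probability $q$. We put $p=1-q$, and take $q$ to be small. For an event $E$ we write $E+x=\{A: A-x\in E\}$. We write $\mu_V$ for the average over the states of the sites in $V$, and $\var_x$ for the variance with respect to the state of $x$.

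Distances are measured in the supremum norm $\|\cdot\|$, and $\|\cdot\|_2$ is the norm of $L^2(\mu)$. We say that $x$ \emph{precedes} $y$ if $x_2<y_2$, or if $x_2=y_2$ and $x_1<y_1$. This is a translation invariant total order on $\Z^2$. Implicit constants depend only on $\cU$.

\section{Universality classes and main results}\label{sec:classes}

\subsection{The bootstrap process}
In the \emph{$\cU$-bootstrap process} a site $x$ becomes infected, for ever, once $x+X$ is infected for some $X\in\cU$. Let $[A]$ be the set of sites that are eventually infected when the process starts from $A$. For a unit vector $u$, put
\[
\bbH_u=\{x\in\Z^2:\langle x,u\rangle<0\}\qquad\text{and}\qquad \ell_u=\{x\in\Z^2:\langle x,u\rangle=0\}.
\]
The direction $u$ is \emph{stable} if $[\bbH_u]=\bbH_u$. Equivalently, no rule is contained in $\bbH_u$.

\begin{definition}[\cite{BSU,MMT}]
The family $\cU$ is \emph{supercritical} if some open semicircle contains no stable direction. It is then \emph{rooted} if it has two stable directions that are not opposite, and \emph{unrooted} otherwise. The family is \emph{critical} if it is not supercritical, but some semicircle contains only finitely many stable directions.
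\end{definition}

\begin{definition}[\cite{BDMS,MMT}]
Let $u$ be rational. For each of the two halves of $\ell_u$, consider the least size of a set $Z$ such that $[\bbH_u\cup Z]$ contains infinitely many sites of that half. The \emph{difficulty} $\alpha(u)$ is the smaller of these two numbers if both are finite, and is $\infty$ otherwise. The \emph{difficulty} and \emph{bilateral difficulty} of $\cU$ are
\begin{equation}\label{eq:alpha}
\alpha=\min_C\,\sup_{u\in C}\alpha(u)\qquad\text{and}\qquad\beta=\min_C\sup_{u\in C\cup-C}\alpha(u),
\end{equation}
where $C$ ranges over open semicircles and $u$ over rational directions. A critical family is \emph{$\alpha$-rooted} if $\beta\ge2\alpha$, and \emph{$\beta$-unrooted} otherwise.
\end{definition}

Unstable directions have difficulty zero. Hence $\alpha=0$ for supercritical families, and $\beta=0$ for the unrooted ones among them. Critical families have $1\le\alpha<\infty$~\cite[Lemma~5.2]{BSU}.

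\subsection{The KCM}
Let $c_x(A)$ be the indicator that $x+X\subset A$ for some $X\in\cU$. It does not depend on the state of $x$. The KCM has generator $f\mapsto\sum_xc_x(\mu_xf-f)$, and is reversible with respect to $\mu$. Its \emph{relaxation time} $\trel$ is the least constant such that
\[
\var(f)\le\trel\sum_{x\in\Z^2}\mu\big(c_x\var_x(f)\big)
\]
for every local function $f$. Let $\tau_0$ be the first time at which the origin is infected. For the process started from $\mu$, and every $q\in(0,1)$, one has~\cite[Theorem~4.7]{CMRT2}
\begin{equation}\label{eq:tau}
\Et\le\trel/q.
\end{equation}

\subsection{Universality results}
We can now state the theorems of~\cite{MMT}.

\begin{maintheorem}[Supercritical KCM]\label{thm:1}
Let $\cU$ be supercritical. As $q\to0$, both $\trel$ and $\Et$ are at most
\begin{enumerate}[(a)]
\item $q^{-O(1)}$ if $\cU$ is unrooted;
\item $\exp\big(O(\log^2(1/q))\big)$ if $\cU$ is rooted.
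\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Critical KCM]\label{thm:2}
Let $\cU$ be critical. As $q\to0$, both $\trel$ and $\Et$ are at most
\begin{enumerate}[(a)]
\item $\exp\big(O(q^{-2\alpha}\log^4(1/q))\big)$ if $\cU$ is $\alpha$-rooted;
\item $\exp\big(O(q^{-\beta}\log^3(1/q))\big)$ if $\cU$ is $\beta$-unrooted.
\end{enumerate}
\end{maintheorem}

By~\eqref{eq:tau} it is enough to bound $\trel$. In~\cite{MMT} the bounds are also written in terms of the typical infection time of the bootstrap process, by substituting the known estimates~\cite{BSU,BDMS} for that time.

\subsection{Heuristics and roadmap}\label{sec:roadmap}
Fix a finite set $B$, call its translates \emph{tiles}, and let $\rho=q^{|B|}$. Suppose that from a typical configuration the origin can be infected in such a way that, at each moment, the extra infections are covered by $k$ tiles within distance $\rho^{-O(1)}$. There are only $\rho^{-O(k)}$ possible sets of extra infections, and each lowers the probability of the configuration by a factor of at most $\rho^{-k}$. This gives $\trel\le\rho^{-O(k)}$ (Theorem~\ref{thm:CPI}).

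To bound $k$ we move a droplet, which fits in a tile, from a place where it happens to be infected to the origin. A journey of $J$ steps needs $O(\log J)$ further tiles, and only two if each step can also be made backwards (Lemma~\ref{lem:chain}). Supercritical droplets have bounded size and travel in a straight line, so $k=O(\log(1/q))$ in general and $k=O(1)$ for unrooted families.

Critical droplets have size $O(q^{-\gamma}\log(1/q))$, where $\gamma$ is $\alpha$ or $\beta$, and they must go around rare obstacles. We move them by jumps of length $q^{-O(1)}$, each of which uses $O(\log(1/q))$ tiles (Section~\ref{sec:spread}). The journey consists of $\rho^{-O(1)}$ jumps. Hence $k=O(\log(1/\rho))$ in general, and $k=O(\log(1/q))$ if the jumps can be made in both directions. These are the two bounds of Theorem~\ref{thm:2}.

The physical picture is that of~\cite{MMT}: a thin curved droplet advances with the aid of helping sets, and changes its height where it meets a short infected interval. Lemma~\ref{lem:MT} is essentially a case of the long-range inequality of Martinelli and Toninelli~\cite[Section~2]{MT}, and its proof is theirs, rewritten in the Fourier basis. They also combined it with canonical paths for particular models, a route that~\cite{MMT} set aside as too cumbersome in general. The halving recursion is Bennett's~\cite{Ben}, and is familiar for the East model~\cite{SE,CDG,AD}. Paths with few simultaneous infections were studied for general families by Mar\^ech\'e~\cite{Ma}, and nested excursions that are afterwards retraced appear in the heuristics of~\cite[Section~2]{HMT}. Lemmas~\ref{lem:slopes}--\ref{lem:step} are versions of facts about quasi-stable directions and voracious sets from~\cite{BSU,BDMS}. Finally, joining crossings of overlapping rectangles is a standard device in percolation. What we add is the bookkeeping by tiles, a description of the droplet by level sets which handles its sides and corners in one induction, and the observation that straight crossings are enough.

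\section{Constrained Poincar\'e inequalities}\label{sec:CPI}

In this section $q\le1/2$, and $B$ is any finite set of sites containing the origin. Put
\[
\rho=q^{|B|}.
\]
A \emph{tile} is a set $B+z$ with $z\in\Z^2$ and $\|z\|\le\rho^{-5}$.

A \emph{path} is a finite sequence of configurations in which consecutive terms are equal, or differ at a single site $x$ at which $c_x=1$. Reversing a path gives a path. So does adding a fixed set of infections to all of its terms.

\begin{definition}
A path is \emph{$k$-cheap over $A$} if each of its terms is the union of $A$ and a set that can be covered by $k$ tiles. We write $[A]_k$ for the set of sites that are infected in some term of a path which starts at $A$ and is $k$-cheap over $A$.
\end{definition}

Note that $[A]_k$ is increasing in both $A$ and $k$. The following criterion contains all of the analysis that we need.

\begin{theorem}\label{thm:CPI}
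Let $\Delta_1\subset\Delta_2$ be finite sets of sites that precede the origin. For $i=1,2$, let $E_i$ be an event that depends only on the sites of $\Delta_i$, and suppose that
\begin{equation}\label{eq:small}
(|\Delta_i|+1)\,\mu(E_i^c)\le1/16.
\end{equation}
If $k\ge1$ and $0\in[A]_k$ for every $A\in E:=E_1\cap E_2$, then $\trel\le\rho^{-80k}$.
\end{theorem}

\subsection{Cheap paths}
We first record how cheap paths combine.

\begin{lemma}\label{lem:keep}
Let $Q\subset[A]_k$ be contained in a tile. Then there is a path from $A$ to $A\cup Q$ that is $(k+1)$-cheap over $A$. Consequently $[A\cup Q]_k\subset[A]_{k+1}$.
\end{lemma}

\begin{proof}
We add the sites of $Q$ one at a time. Suppose that we have reached $A\cup Q'$ with $Q'\subset Q$, and let $x\in Q\setminus Q'$. Take a path from $A$, $k$-cheap over $A$, whose last term contains $x$. Follow it with $Q'$ added to every term, and then follow it backwards with $Q'\cup\{x\}$ added. This leads to $A\cup Q'\cup\{x\}$, and $k+1$ tiles suffice throughout. For the last assertion, observe that a path which is $k$-cheap over $A\cup Q$ is $(k+1)$-cheap over $A$.
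\end{proof}

\begin{lemma}\label{lem:chain}
Let each of the sets $Q_0,\dots,Q_J$ be contained in a tile. Suppose that $Q_0\subset A$, and that $Q_{j+1}\subset[A\cup Q_j]_k$ for all $j<J$.
\begin{enumerate}[(i)]
\item If $e\ge0$ is an integer and $J\le2^e$, then $Q_J\subset[A]_{k+e}$.
\item If also $Q_j\subset[A\cup Q_{j+1}]_k$ for all $j<J$, then $Q_J\subset[A]_{k+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear for $e=0$. For $e\ge1$, let $j=\lfloor J/2\rfloor$. Applying the induction hypothesis to the two halves of the sequence gives $Q_j\subset[A]_{k+e-1}$ and $Q_J\subset[A\cup Q_j]_{k+e-1}$. Now use Lemma~\ref{lem:keep}.

For (ii), Lemma~\ref{lem:keep} joins each of $A\cup Q_j$ and $A\cup Q_{j+1}$ to $A\cup Q_j\cup Q_{j+1}$ by a path that is $(k+2)$-cheap over $A$. Reverse the second of these paths, and concatenate over $j$.
\end{proof}

\subsection{A long-range inequality}

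\begin{lemma}\label{lem:MT}
Let $E$ be as in Theorem~\ref{thm:CPI}. For every local function $f$,
\[
\var(f)\le4\sum_{x\in\Z^2}\mu\big(\id_{E+x}\var_x(f)\big).
\]
\end{lemma}

\begin{proof}
Expand $f=\sum_S\hat f(S)\chi_S$ in the orthonormal basis $\chi_S=\prod_{y\in S}(\id_{\{y\in A\}}-q)/\sqrt{pq}$. The operator $\mu_V$ deletes the terms for which $S$ meets $V$. Put $g_x=\sum_{S\ni x}\hat f(S)\chi_{S\setminus\{x\}}$, so that $\var_x(f)=g_x^2$. Let $P_x$ be the set of sites that precede $x$, and let $\theta_x$ be the sum of $\hat f(S)^2$ over the sets $S$ whose first element is $x$. Then
\[
\theta_x=\|\mu_{P_x}g_x\|_2^2\qquad\text{and}\qquad\sum_x\theta_x=\var(f).
\]

The events $E$, $M_1=E_1^c$ and $M_2=E_1\setminus E_2$ form a partition. By Jensen's inequality, $\|\mu_{P_x}(\id_{E+x}\,g_x)\|_2^2\le\mu(\id_{E+x}\var_x(f))$. The event $M_i+x$ depends only on the sites of $V=\Delta_i+x\subset P_x$. We may therefore average over $P_x\setminus V$ first, and then apply Cauchy--Schwarz to $\mu_V$. This gives
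\[
\|\mu_{P_x}(\id_{M_i+x}\,g_x)\|_2^2\le\mu(M_i)\,\|\mu_{P_x\setminus V}\,g_x\|_2^2\le\mu(E_i^c)\sum_{y\in V\cup\{x\}}\theta_y,
\]
since a set that contains $x$ and avoids $P_x\setminus V$ has its first element in $V\cup\{x\}$. By~\eqref{eq:small}, the sum over $x$ of the right-hand side is at most $\var(f)/16$. The triangle inequality in $\ell^2(\Z^2;L^2(\mu))$ now yields
\[
\var(f)^{1/2}\le\Big(\sum_x\mu\big(\id_{E+x}\var_x(f)\big)\Big)^{1/2}+\frac24\var(f)^{1/2},
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CPI}}
Let $\Lambda$ be the union of all the tiles, and let $\cF$ be the family of sets that can be covered by $k+1$ tiles. There are at most $9\rho^{-10}\le\rho^{-14}$ tiles, and each has $2^{|B|}\le\rho^{-1}$ subsets. Hence
\[
|\Lambda|\le\rho^{-15}\qquad\text{and}\qquad|\cF|\le\rho^{-15(k+1)}.
\]
Write $\nabla_xf(A)=f(A\cup\{x\})-f(A\setminus\{x\})$, so that $\var_x(f)=pq(\nabla_xf)^2$, and put $g=\sum_{x\in\Lambda}c_x(\nabla_xf)^2$.

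Let $A\in E$ with $0\notin A$. By Lemma~\ref{lem:keep} there is a path from $A$ to $A\cup\{0\}$ whose terms have the form $A\cup P$, with $P\in\cF$ disjoint from $A$. After erasing loops, no $P$ occurs twice. By Cauchy--Schwarz,
\[
(\nabla_0f(A))^2\le|\cF|\sum_{P\in\cF}\id_{\{P\cap A=\emptyset\}}\,g(A\cup P).
\]
The expectation of the summand is $(p/q)^{|P|}\mu(\id_{\{P\subset A\}}\,g)\le\rho^{-(k+1)}\mu(g)$. Neither $E$ nor $\nabla_0f$ depends on the state of the origin, so the restriction $0\notin A$ costs only a factor $1/p\le2$. Thus
\[
\mu\big(\id_E\var_0(f)\big)\le2|\cF|^2\rho^{-(k+1)}\sum_{x\in\Lambda}\mu\big(c_x\var_x(f)\big).
\]
Summing the translates of this inequality and using Lemma~\ref{lem:MT}, we obtain
\[
\trel\le8|\Lambda||\cF|^2\rho^{-(k+1)}\le\rho^{-31k-49}\le\rho^{-80k}.\eqno\qed
\]

\section{Spreading of infection}\label{sec:spread}

This section is deterministic, and applies to supercritical and critical families alike. We treat two cases together. In the \emph{one-way case} we set $\gamma=\alpha$, and in the \emph{two-way case} we set $\gamma=\beta$. In both, $\gamma$ is assumed to be finite.

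\subsection{Choice of coordinates}
A change of coordinates in $GL_2(\Z)$ only relabels the sites. It maps half-planes to half-planes, and preserves their stability and difficulty.

\begin{lemma}\label{lem:slopes}
In suitable coordinates there are rational numbers $s_1<\dots<s_m$, with $m\ge1$, such that the following hold, where $s_0=-\infty$ and $s_{m+1}=\infty$.
\begin{enumerate}[(i)]
\item For $1\le i\le m$, the direction of $(1,s_i)$ has difficulty at most $\gamma$.
\item For $0\le i\le m$, there is a rule $X_i$ such that $y_1+sy_2<0$ for all $y\in X_i$ and all $s\in(s_i,s_{i+1})$.
\end{enumerate}
In the two-way case the same numbers also work for the family $-\cU$.
\end{lemma}

\begin{proof}
Let $\cQ=-\cQ$ be the finite set of directions that are perpendicular to an element of a rule, and call the components of $S^1\setminus\cQ$ \emph{arcs}. If $y$ belongs to a rule, then $\langle y,u\rangle$ has a constant non-zero sign on each arc. So either an arc consists of stable directions, or a single rule is contained in $\bbH_u$ for all $u$ in the arc.

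We claim that a rational direction $u$ in a stable arc has infinite difficulty. Choose $u'$ and $u''$ in the arc, close to $u$ and on opposite sides of it. Every rule has an element whose inner products with $u$, $u'$ and $u''$ are all positive. Hence, for each $t$, the sets $\bbH_u\cup\{x:\langle x,u'\rangle<t\}$ and $\bbH_u\cup\{x:\langle x,u''\rangle<t\}$ are closed under the bootstrap process. Given a finite set $Z$, both contain $\bbH_u\cup Z$ when $t$ is large. Their intersection meets $\ell_u$ in a finite set, which proves the claim.

Let $C$ attain the relevant minimum in~\eqref{eq:alpha}. By the claim, every arc that meets $C$ is unstable, and in the two-way case so is every arc that meets $-C$. If the endpoints of $C$ are irrational, then they lie in arcs that meet $C$, and we may rotate $C$ slightly to make them rational. We can then choose coordinates in which $C=\{u:u_1>0\}$. Take the $s_i$ to be $0$ together with the numbers $s$ for which the direction of $(1,s)$ lies in $\cQ$.
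\end{proof}

\subsection{Helping sets}
Let $[A]^V$ denote the set that is eventually infected from $A\cap V$ when only the sites of $V$ may become infected.

\begin{lemma}\label{lem:help}
Let $u$ be rational, with $\alpha(u)\le\gamma$. There are a set $Z$ with $|Z|\le\gamma$, a non-zero vector $v\in\ell_u$ and a constant $w$ such that
\[
jv\in[\bbH_u\cup Z]^{V_j}\qquad\text{for every integer }j\ge0,
\]
where $V_j$ is the set of sites within distance $w$ of the segment from $0$ to $jv$.
\end{lemma}

\begin{proof}
If $u$ is unstable we may take $Z=\emptyset$, so suppose that it is stable. Choose $Z$ with $|Z|\le\gamma$ such that $Y=[\bbH_u\cup Z]$ contains infinitely many sites of $\ell_u$. For this proof only, use coordinates in which $\bbH_u=\{x_2<0\}$ and $(t,0)\in Y$ for infinitely many $t>0$. Let $r$ be the largest norm of an element of a rule. For those $t$ which have $(t,0)\in Y$ and exceed the first coordinate of every site of $Z$, put
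\[
W_t=\{x\in Y:\ t-r\le x_1\le t,\ x_2\ge0\}.
\]
Every $x\in Y$ with $x_1\ge t-r$ belongs to $[\bbH_u\cup W_t]$. This follows by induction on the time at which $x$ is infected: if $x\notin\bbH_u\cup W_t$, then $x_1>t$, so $x$ was infected by earlier sites whose first coordinates exceed $t-r$.

Since $u$ is stable, $Y$ lies in a translate of $\bbH_u$. The sets $W_t-(t,0)$ therefore take finitely many values, and there are $t<t'$ with $W_{t'}=W_t+v$, where $v=(t'-t,0)$. Translating $Z$ and $W_t$ by $-(t,0)$, we obtain a finite set $W\ni0$ such that
\[
W\subset[\bbH_u\cup Z]\qquad\text{and}\qquad W+v\subset[\bbH_u\cup W].
\]
The proofs of these two inclusions involve finitely many sites, all within some distance $w$ of the origin. Translates of the second one infect $W+v,W+2v,\dots,W+jv$ in turn, inside $V_j$.
\end{proof}

Let $Z_i$ and $v_i$ be given by Lemma~\ref{lem:help} for the direction of $(1,s_i)$. Fix an integer $w\ge1$ that works for every $i$, and that bounds the norms of the $v_i$, of the elements of the $Z_i$ and of the elements of the rules. In the two-way case take $w$ large enough to serve for $-\cU$ as well. Put
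\[
\sigma=1+\max_{1\le i\le m}|s_i|\qquad\text{and}\qquad\kappa=\lceil\sigma w\rceil.
\]
These constants depend only on $\cU$.

\subsection{Fronts}
Let $L\ge4w$ be an integer. Put $h=mL$, and let $\xi_i=-h+(2i-1)L$ for $1\le i\le m$. These are the midpoints of $m$ intervals of length $2L$ that divide $[-h,h]$. Let $\phi\colon\mathbb R\to\mathbb R$ be the continuous function with $\phi(0)=0$ that has slope $s_i$ wherever the nearest midpoint is $\xi_i$. The \emph{level} of a point $x$ is
\[
\psi(x)=x_1+\phi(x_2).
\]
Note that $|\psi(x)-\psi(y)|\le\sigma\|x-y\|$.

\begin{definition}
For $t\in\Z$, the \emph{front} $F_t$ and the \emph{extended front} $F_t^+$ are
\begin{align*}
F_t&=\{x\in\Z^2:\ t-\kappa\le\psi(x)<t,\ -h\le x_2\le h\},\\
F_t^+&=\{x\in\Z^2:\ t-\kappa\le\psi(x)<t,\ -h\le x_2\le h+1\}.
\end{align*}
The \emph{droplet} is $D=F_0\cup-F_0$. The tiles will be translates of $B=B_0\cup-B_0$, where
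\[
B_0=\{x\in\Z^2:\ |\psi(x)|\le\kappa+1,\ |x_2|\le h+1\}.
\]
\end{definition}

Each row of a front has exactly $\kappa$ sites, and $F_t\subset F_t^+\subset B+(t,0)$. Moreover $|B|=\Theta(L)$, and
\[
D\subset B\subset[-\lambda,\lambda]\times[-h-1,h+1],\qquad\text{where }\lambda=\sigma(h+1)+\kappa+1.
\]

A site $x$ is \emph{central} if $|x_2-\xi_i|\le w$ for some $i$. Such a site is \emph{helped} if $x-jv_i+Z_i\subset A$ for some integer $0\le j\le L/(2w)$. The $w$-neighbourhood $V$ of the segment from $x-jv_i$ to $x$ then lies in the rows within distance $2w+L/2\le L$ of $\xi_i$. There $\psi$ is affine, and it is constant along the segment. Hence
\begin{equation}\label{eq:flat}
\psi(y)-\psi(x)=\langle y-x,(1,s_i)\rangle\in[-\kappa,\kappa]\qquad\text{for all }y\in V.
\end{equation}

\begin{lemma}\label{lem:step}
Suppose that every central site with level in $[t,t+1)$ is helped. Starting from $A\cup F_t$, one can infect $F_{t+1}$ by a sequence of bootstrap steps at sites of $B+(t,0)$. The same holds for $F_t^+$ and $F_{t+1}^+$.
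\end{lemma}

\begin{proof}
We have to infect the sites with level in $[t,t+1)$ in the rows of the front. We take them in increasing order of level. Among sites of equal level, those whose row is closer to $\{\xi_1,\dots,\xi_m\}$ come first. When we reach $x$,
\begin{equation}\label{eq:behind}
\text{all sites in these rows with level in }[\psi(x)-\kappa,\psi(x))\text{ are infected.}
\end{equation}

Suppose first that $x$ is central, and let $i$, $j$ and $V$ be as above. Let $u$ be the direction of $(1,s_i)$. By~\eqref{eq:flat} and~\eqref{eq:behind}, we have $V\subset B+(t,0)$, and $V\cap(x+\bbH_u)$ is infected. So is $x-jv_i+Z_i$. Lemma~\ref{lem:help}, translated by $x-jv_i$, shows that $x$ can be infected by steps inside $V$.

Otherwise $\xi_i+w<x_2<\xi_{i+1}-w$ for some $0\le i\le m$, where $\xi_0=-\infty$ and $\xi_{m+1}=\infty$. We show that $x+y$ is already infected for every $y\in X_i$. Letting $s\to\pm\infty$ in Lemma~\ref{lem:slopes}(ii), we see that $y_2\le0$ if $i=m$, and that $y_2\ge0$ if $i=0$. So in all cases $x+y$ lies in a row of the front, between $\xi_i$ and $\xi_{i+1}$. If $y_2=0$, then $y_1<0$ and~\eqref{eq:behind} applies. If not, then
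\[
\psi(x+y)-\psi(x)=y_1+sy_2\in[-\kappa,0],
\]
where $s\in[s_i,s_{i+1}]$ is the mean slope of $\phi$ between $x_2$ and $x_2+y_2$. By~\eqref{eq:behind} we are done unless $y_1+sy_2=0$, which forces $s\in\{s_i,s_{i+1}\}$.

If $s=s_i$, then $\xi_i$ is a nearest midpoint to both rows. Moreover $y_2<0$, because $y_1+s'y_2<0$ for $s'$ slightly larger than $s_i$. Thus $x+y$ has the same level as $x$ and is closer to row $\xi_i$, so it came earlier. If $s=s_{i+1}$, then in the same way $y_2>0$, and $x+y$ is closer to row $\xi_{i+1}$.
\end{proof}

\subsection{Moving a droplet}
Let $n\ge8\lambda$ be an integer, and put
\[
a=(n,0),\qquad b=(n,1),\qquad k_0=1+\lceil\log_2(2n)\rceil.
\]
Let $H$ be the event that every central site with level in $[0,2n)$ is helped. Let $H^+$ be the event that $H$ holds and that, for some integer $0\le t\le n/2$, the $\kappa$ sites of $F_t^+\setminus F_t$ all belong to $A$.

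\begin{proposition}\label{prop:move}
Let $z\in\Z^2$ satisfy $\|z\|+2n\le\rho^{-5}$.
\begin{enumerate}[(i)]
\item If $A\in H+z$, then $[A\cup(D+z)]_{k_0}$ contains $D+z+a$ and the site $z+(n,h)$.
\item If $A\in H^++z$, then it also contains $D+z+b$ and the site $z+(n,h+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The condition on $z$ ensures that $B+z+(t,0)$ is a tile for $0\le t\le2n$. No other tiles are used, so we may take $z=0$. On $H$, Lemma~\ref{lem:step} gives $F_{t+1}\subset[A\cup F_t]_1$ for $0\le t<2n$. By Lemma~\ref{lem:chain}(i), applied with $A\cup D$ in place of $A$, we have $F_t\subset[A\cup D]_{k_0}$ for all $0\le t\le2n$. On $H^+$, choose $t_0\le n/2$ with $F_{t_0}^+\subset A\cup F_{t_0}$. The same argument, applied to the sequence $F_0,\dots,F_{t_0-1},F_{t_0}^+,\dots,F_{2n}^+$, gives $F_t^+\subset[A\cup D]_{k_0}$ for $n/2\le t\le2n$.

The sites named in the statement lie in $[n-\lambda,n+\lambda]\times[-h,h+1]$, so their levels lie in $[3n/4,5n/4]$. Each therefore belongs to some $F_t^+$ with $n/2\le t\le2n$. Those in (i) have $x_2\le h$, and so belong to $F_t$.
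\end{proof}

\begin{remark}\label{rem:back}
In the two-way case we can apply the proposition to $-\cU$ and reflect in the origin, which preserves $D$ and $B$. This gives events $\bar H$ and $\bar H^+$, namely that $-A$ satisfies $H$ or $H^+$ for the family $-\cU$. On $\bar H+z$ the set $[A\cup(D+z)]_{k_0}$ contains $D+z-a$, and on $\bar H^++z$ it also contains $D+z-b$.
\end{remark}

\section{Supercritical KCM: proof of Theorem~\ref{thm:1}}

We use the two-way case if $\cU$ is unrooted, and the one-way case if it is rooted. In both $\gamma=0$, so the sets $Z_i$ are empty. Hence $H$ always holds, as does $\bar H$ in the two-way case. Take $L=4w$ and $n=\lceil8\lambda\rceil$. Then $k_0=O(1)$ and $\rho=q^{\Theta(1)}$.

Let $N=\lceil\rho^{-2}\rceil$, and put $z_i=-(n,h)-ia$ for $0\le i<N$. The sets $D+z_i$ are disjoint, and all of their sites precede the origin. Let $\Delta_1=\Delta_2$ be their union, and let $E_1=E_2$ be the event that one of them is contained in $A$. Since $\mu(E_1^c)\le(1-\rho)^N\le e^{-1/\rho}$ and $|\Delta_1|=O(\rho^{-2})$, condition~\eqref{eq:small} holds for small $q$.

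Suppose that $D+z_i\subset A$. By Proposition~\ref{prop:move}(i), Lemma~\ref{lem:chain} applies to the sequence $D+z_i,D+z_{i-1},\dots,D+z_0$. Hence $D+z_0\subset[A]_k$ with $k=k_0+\lceil\log_2N\rceil$. In the two-way case, Remark~\ref{rem:back} allows us to take $k=k_0+2$ instead. Since $0=z_0+(n,h)\in[A\cup(D+z_0)]_{k_0}$, Lemma~\ref{lem:keep} gives $0\in[A]_{k+1}$.

Theorem~\ref{thm:CPI} now yields $\trel\le q^{-O(k)}$, where $k=O(1)$ for unrooted families and $k=O(\log(1/q))$ for rooted ones. \qed

\section{Critical KCM: proof of Theorem~\ref{thm:2}}

We use the one-way case for part (a), and the two-way case for part (b). Take
\[
n=\lceil q^{-2\gamma-\kappa-1}\rceil,\qquad L=\lceil60w^2q^{-\gamma}\log n\rceil,\qquad N=\lceil\rho^{-2}\rceil.
\]
Then $h=\Theta(q^{-\gamma}\log(1/q))$, and
\begin{equation}\label{eq:sizes}
k_0=O(\log(1/q)),\qquad\log(1/\rho)=\Theta\big(q^{-\gamma}\log^2(1/q)\big).
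\end{equation}
For small $q$ we have $L\ge4w$ and $8\lambda\le n\le1/\rho$.

\subsection{The good event}
Let $G=H^+$ in the one-way case, and $G=H^+\cap\bar H^+$ in the two-way case.

\begin{lemma}\label{lem:good}
The event $G$ is increasing, and depends only on the sites of the rectangle $[-3n,3n]\times[-h-1,h+1]$ that precede $(n,h+1)$. If $q$ is small, then $\mu(G^c)\le n^{-8}$.
\end{lemma}

\begin{proof}
The event $H$ depends only on sites of $[-\lambda,2n+\lambda]\times[-h,h]$. In addition, $H^+$ depends on sites of row $h+1$ with $-\lambda\le x_1\le n/2+\lambda<n$. The event $\bar H^+$ depends on the reflections of these sites. This proves the first assertion.

For a central site $x$, the sets $x-jv_i+Z_i$ with $j$ a multiple of $2w+1$ are disjoint. At least $L/(6w^2)$ of them have $0\le j\le L/(2w)$. So the probability that $x$ is not helped is at most $\exp(-q^\gamma L/(6w^2))\le n^{-10}$. The event $H$ concerns $O(n)$ central sites, and hence $\mu(H^c)=O(n^{-9})$.

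Similarly, the sets $F_t^+\setminus F_t$ with $t$ a multiple of $\kappa$ are disjoint. The probability that none of those with $0\le t\le n/2$ is infected is at most $\exp(-q^\kappa n/(2\kappa))=o(n^{-9})$. The same bounds hold for $\bar H^+$.
\end{proof}

For integers $i,j\ge0$, put
\[
z(i,j)=-(n,h+1)-ia-jb.
\]
Call the point $(i,j)$ \emph{good} if $A\in G+z(i,j)$, and a \emph{seed} if $D+z(i,j)\subset A$. By Lemma~\ref{lem:good}, both properties are determined by the sites of
\[
z(i,j)+[-3n,3n]\times[-h-1,h+1]
\]
that precede the origin. We call this set of $O(n^2)$ sites the \emph{support} of $(i,j)$.

Two points at distance at least $d:=2h+9$ have disjoint supports. Indeed, either their values of $j$ differ by at least $2h+3$, and the supports lie in different rows, or their values of $i+j$ differ by at least $7$, and the supports lie in different columns.

\subsection{A staircase of good points}
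Let $I_t=\{tn,\dots,(t+1)n-1\}$. Let $E_1$ be the event that every point of $I_0\times I_0$ is good. Let $E_2$ be the event that both of the following hold (see Figure~\ref{fig:stair}).
\begin{enumerate}[(S1)]
\item For each $0\le t<N$ there are $j_t\in I_t$ and $i_{t+1}\in I_{t+1}$ such that all the points of the segments $(I_t\cup I_{t+1})\times\{j_t\}$ and $\{i_{t+1}\}\times(I_t\cup I_{t+1})$ are good.
\item For some $0\le t<N$, every point of $I_t\times I_t$ is good, and the top right corner of this square is a seed.
\end{enumerate}
Let $\Delta_1$ be the union of the supports of the points of $I_0\times I_0$, and let $\Delta_2$ be the corresponding union for $(I_0\cup\dots\cup I_N)^2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!15] (0,0) rectangle (1,1);
\fill[black!15] (3,3) rectangle (4,4);
\foreach \t in {0,1,2,3} {\draw[black!50] (\t,\t) rectangle (\t+1,\t+1);}
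\draw (0,0.6)--(2,0.6) (1,1.4)--(3,1.4) (2,2.7)--(4,2.7);
\draw (1.5,0)--(1.5,2) (2.3,1)--(2.3,3) (3.4,2)--(3.4,4);
\draw[line width=1.8pt] (0,0)--(0,0.6)--(1.5,0.6)--(1.5,1.4)--(2.3,1.4)--(2.3,2.7)--(3.4,2.7)--(3.4,3.5)--(4,3.5)--(4,4);
\fill (0,0) circle (2.2pt) node[left] {$(0,0)$};
\fill (4,4) circle (2.2pt) node[right] {seed};
\end{tikzpicture}
\caption{The squares $I_t\times I_t$ and the good segments of (S1). The shaded squares are entirely good. The droplet follows the thick line from the seed to $(0,0)$.}
\label{fig:stair}
\end{figure}

\begin{lemma}\label{lem:stair}
If $q$ is small, then $E_1$ and $E_2$ satisfy~\eqref{eq:small}.
\end{lemma}

\begin{proof}
We have $|\Delta_1|=O(n^4)$ and $\mu(E_1^c)\le n^{-6}$, which deals with $E_1$.

A given segment of $2n$ points is entirely good with probability at least $1/2$. For each of the $2N$ segments required in (S1), there are at least $n/d$ candidates at mutual distance at least $d$, and these are independent. So (S1) fails with probability at most $2N2^{-n/d}$.

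By Harris's inequality~\cite{Har}, which says that increasing events are positively correlated under a product measure, a given $t$ satisfies (S2) with probability at least $\rho/2$. These events are independent for even $t$, since $n\ge d$. So (S2) fails with probability at most $e^{-\rho N/4}$.

As $|\Delta_2|=O(N^2n^4)$ and $n\le1/\rho$, we obtain
\[
(|\Delta_2|+1)\,\mu(E_2^c)\le\rho^{-O(1)}\big(2^{-n/d}+e^{-1/(4\rho)}\big).
\]
This tends to zero, because $n/d=\Omega(q^{-\gamma-1}/\log(1/q))$ is much larger than $\log(1/\rho)$, by~\eqref{eq:sizes}.
\end{proof}

\subsection{Infecting the origin}
Let $A\in E_1\cap E_2$, let $t$ be as in (S2), and put $i_0=0$. Join the points
\[
(0,0),\ (i_0,j_0),\ (i_1,j_0),\ (i_1,j_1),\ \dots,\ (i_t,j_t)
\]
by straight lines, and continue up and to the right to the seed in $I_t\times I_t$. This is a monotone lattice path of good points, with $J\le2nN$ steps. List the droplets $D+z(i,j)$ along it, starting from the seed, as $Q_0,\dots,Q_J$. Then $Q_0\subset A$, the last droplet is $Q_J=D+z(0,0)$, and each $Q_{l+1}$ is either $Q_l+a$ or $Q_l+b$.

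All of these points have $\|z(i,j)\|+2n=O(n^2N)=O(\rho^{-4})$, so Proposition~\ref{prop:move} applies to them. It gives $Q_{l+1}\subset[A\cup Q_l]_{k_0}$ for every $l<J$. In the two-way case, Remark~\ref{rem:back} also gives $Q_l\subset[A\cup Q_{l+1}]_{k_0}$. By Lemma~\ref{lem:chain} and~\eqref{eq:sizes}, we have $Q_J\subset[A]_k$, where
\[
k=\begin{cases}
k_0+\lceil\log_2(2nN)\rceil=O(\log(1/\rho))&\text{in the one-way case,}\\
k_0+2=O(\log(1/q))&\text{in the two-way case.}
\end{cases}
\]
Since $(0,0)$ is good, Proposition~\ref{prop:move}(ii) shows that $0=z(0,0)+(n,h+1)\in[A\cup Q_J]_{k_0}$. Hence $0\in[A]_{k+1}$, by Lemma~\ref{lem:keep}.

Theorem~\ref{thm:CPI} and Lemma~\ref{lem:stair} now give $\log\trel=O(k\log(1/\rho))$. By~\eqref{eq:sizes}, this is $O(q^{-2\alpha}\log^4(1/q))$ in the one-way case, and $O(q^{-\beta}\log^3(1/q))$ in the two-way case. Together with~\eqref{eq:tau}, this proves Theorem~\ref{thm:2}. \qed

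\begin{thebibliography}{99}

\bibitem{AD} D.~Aldous and P.~Diaconis, \emph{The asymmetric one-dimensional constrained Ising model: rigorous results}, J. Stat. Phys. \textbf{107} (2002), 945--975.

\bibitem{Ben} C.~H.~Bennett, \emph{Time/space trade-offs for reversible computation}, SIAM J. Comput. \textbf{18} (1989), 766--776.

\bibitem{BDMS} B.~Bollob\'as, H.~Duminil-Copin, R.~Morris and P.~Smith, \emph{Universality for two-dimensional critical cellular automata}, Proc. Lond. Math. Soc. \textbf{126} (2023), 620--703.

\bibitem{BSU} B.~Bollob\'as, P.~Smith and A.~Uzzell, \emph{Monotone cellular automata in a random environment}, Combin. Probab. Comput. \textbf{24} (2015), 687--722.

\bibitem{CMRT} N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli, \emph{Kinetically constrained spin models}, Probab. Theory Related Fields \textbf{140} (2008), 459--504.

\bibitem{CMRT2} N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli, \emph{Facilitated spin models: recent and new results}, Lecture Notes in Math. \textbf{1970}, Springer, 2009, 307--340.

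\bibitem{CDG} F.~Chung, P.~Diaconis and R.~Graham, \emph{Combinatorics for the East model}, Adv. Appl. Math. \textbf{27} (2001), 192--206.

\bibitem{Har} T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{H} I.~Hartarsky, \emph{Refined universality for critical KCM: upper bounds}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2104.02329.

\bibitem{HM} I.~Hartarsky and L.~Mar\^ech\'e, \emph{Refined universality for critical KCM: lower bounds}, Combin. Probab. Comput. \textbf{31} (2022), 879--906.

\bibitem{HMT} I.~Hartarsky, F.~Martinelli and C.~Toninelli, \emph{Universality for critical KCM: finite number of stable directions}, Ann. Probab. \textbf{49} (2021), 2141--2174.

\bibitem{HT} I.~Hartarsky and C.~Toninelli, \emph{Kinetically constrained models}, arXiv:2412.13634.

\bibitem{Ma} L.~Mar\^ech\'e, \emph{Combinatorics for general kinetically constrained spin models}, SIAM J. Discrete Math. \textbf{34} (2020), 370--384.

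\bibitem{MaMT} L.~Mar\^ech\'e, F.~Martinelli and C.~Toninelli, \emph{Exact asymptotics for Duarte and supercritical rooted kinetically constrained models}, Ann. Probab. \textbf{48} (2020), 317--342.

\bibitem{MMT} F.~Martinelli, R.~Morris and C.~Toninelli, \emph{Universality results for kinetically constrained spin models in two dimensions}, Comm. Math. Phys. \textbf{369} (2019), 761--809; arXiv:1801.01934.

\bibitem{MT} F.~Martinelli and C.~Toninelli, \emph{Towards a universality picture for the relaxation to equilibrium of kinetically constrained models}, Ann. Probab. \textbf{47} (2019), 324--361.

\bibitem{SE} P.~Sollich and M.~R.~Evans, \emph{Glassy time-scale divergence and anomalous coarsening in a kinetically constrained spin chain}, Phys. Rev. Lett. \textbf{83} (1999), 3238--3241.

\end{thebibliography}

\end{document}
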